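\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\ult}{Ult}
\DeclareMathOperator{\aaa}{\mathtt{aa}}
\DeclareMathOperator{\stat}{\mathtt{stat}}
\newcommand\Caa{C(\mathtt{aa})}
\newcommand\Laa{\mathcal{L}(\mathtt{aa})}
\newcommand\zfc{\mathrm{ZFC}}
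\newcommand\zf{\mathrm{ZF}}
\newcommand\gbc{\mathrm{GBC}}
\newcommand\ord{\mathrm{Ord}}
\newcommand\hod{\mathrm{HOD}}
\newcommand\p{\mathbb{P}}
\newcommand\qp{\mathbb{Q}}
\newcommand\EE{\mathbb{E}}
\newcommand\CC{\mathcal{C}}
\newcommand\FF{\mathcal{F}}
\newcommand\T{\mathcal{T}}
\newcommand\MM{\mathfrak{M}}
\newcommand\con{\subseteq}
\newcommand\smin{\smallsetminus}
\newcommand\emp{\varnothing}
\newcommand\fii{\varphi}
\newcommand\mets{\mathord{\upharpoonright}}

\begin{document}

\title[CLASS LENGTH ITERATIONS OF $C(\mathtt{aa})$]{CLASS LENGTH ITERATIONS OF THE STATIONARY LOGIC CONSTRUCTIBLE MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how long the sequence of iterated $\Caa$s can be made, and over which ground models. We show that if $0^\#$ does not exist, then $V$ has a cofinality-preserving class forcing extension in which the iterated $\Caa$s form a strictly decreasing $\ord$ length sequence of models of $\zfc$ whose intersection is $V$. We also show that the hypothesis cannot be dropped. If there is a strong cardinal, then some real lies outside the $\Caa$ of every outer model, and in all outer models $\Caa$ is club determined and has the same theory.
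\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}

Kennedy, Magidor and V\"a\"an\"anen \cite{KMV} obtained the inner model $\Caa$ by running G\"odel's construction with stationary logic in place of first-order logic. Stationarity is not absolute, so the construction may give less when it is repeated inside $\Caa$. This leads to the sequence
\[
\Caa^0=V,\qquad \Caa^{\alpha+1}=\Caa^{\Caa^\alpha},\qquad \Caa^{\eta}=\bigcap_{\alpha<\eta}\Caa^\alpha\ \text{ for limit }\eta .
\]
For $\hod$, strictly decreasing sequences of this kind were constructed by McAloon \cite{McAloon} (of length $\omega$), Jech \cite{Jech75} (of any ordinal length) and Zadro\.zny \cite{Zad} (of length $\ord$); see also Reitz and Williams \cite{RW}. For $\Caa$, the strongest result we know of is due to Ya'ar \cite[Theorem 3.10]{Yaar}: if $V$ is a set-generic extension of $L$ and $\delta$ is an ordinal, then in some forcing extension the sequence decreases strictly until it reaches $\Caa^{\delta+1}=V$. Ya'ar asked whether length $\ord$ is consistent, whether long sequences can be forced over every model, and what effect large cardinals have \cite[Questions 4.1--4.3]{Yaar}.

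Our first theorem answers the first question, and applies to every ground model without $0^\#$.

\begin{thmA}
Assume that $0^\#$ does not exist.
\begin{enumerate}
\item There is a cofinality-preserving class forcing extension in which $\langle \Caa^\alpha\mid\alpha\in\ord\rangle$ is a strictly decreasing sequence of models of $\zfc$ with intersection $V$.
\item For every ordinal $\delta$ there is such an extension in which $\langle \Caa^\alpha\mid\alpha\leq\delta+1\rangle$ is a strictly decreasing sequence of models of $\zfc$ ending with $V$. If $V=L[A]$ for a set of ordinals $A$, then set forcing suffices.
\end{enumerate}
\end{thmA}

One would like to have this with no hypothesis at all. A proper class of Woodin cardinals makes the theory of $\Caa$ invariant under set forcing \cite{KMV}, but this leaves class forcing available, since it may destroy all the Woodin cardinals. Our second theorem shows that the unrestricted statement is false, whatever kind of extension is allowed.

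\begin{thmB}
Assume that there is a strong cardinal. Then there is a countable transitive set $M$ such that the following hold for every outer model $W\vDash\zfc$.
\begin{enumerate}
\item Every real of $\Caa^W$ belongs to $M$. In particular $V\not\con\Caa^W$.
\item Club Determinacy holds in $W$.
\item $\Caa^W$ and $\Caa^V$ satisfy the same sentences.
\end{enumerate}
\end{thmB}

By (3), if the sequence has finite length in one outer model then it has the same length in all of them. So the length cannot be prescribed, even if we give up on recovering $V$. In \cite{KMV} Club Determinacy is derived from a proper class of Woodin cardinals or from PFA, and its exact strength is left open. Theorem B brings the upper bound down to one strong cardinal, and in fact to the $\Sigma^1_3$ statement that a \emph{repeat model} exists (Definition \ref{def:repeat}). It complements the work of Goldberg and Steel \cite{GoSt}, who show from large cardinals that $\Caa$ satisfies GCH, the Ultrapower Axiom and $V=\hod$. Further work on these models, which we have not seen, is mentioned in \cite{KMV} and \cite{MV}. We do not locate the exact dividing line between Theorems A and B, and we do not compute the length of the sequence under the hypothesis of Theorem B.

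For Theorem A we code by shooting clubs, as in \cite{KMV,Yaar}. The mutually fat sets of \cite{Yaar} give distributivity when the number of coding cardinals is smaller than the first of them, and this is what limits that construction to set length. In section \ref{sec:shooting} we remove the restriction. The argument is a version of the fact that scales derived from fine structure are continuous and tree-like (see Donder, Jensen and Stanley \cite{DJS} and Adolf and Ben-Neria \cite{ABN}). At each coding cardinal we then add a stack of clubs, each coding all the later ones; a similar non-well-founded arrangement is used in \cite{RW}. In section \ref{sec:iterating} we show that passing to $\Caa$ removes exactly one layer of clubs.

Theorem B is proved in section \ref{sec:strong}, which is independent of sections \ref{sec:shooting} and \ref{sec:iterating}. We iterate a countable model to an arbitrarily tall one over which the $\aaa$ quantifier can be eliminated. The main step replaces an extender that is missing from a model by one of the same type that is present. This idea comes from Gitik's short extender forcings \cite{Gitik} and Mitchell's work on the Chang model \cite{Mitchell}.

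\subsection{Stationary logic and its constructible model}

In stationary logic $\Laa$, the formula $\aaa s\,\fii(s)$ holds in a structure if $\fii(s)$ holds for club many countable subsets $s$ of its domain, and $\stat$ is the dual quantifier. There are two definitions of $\Caa$. The one used in \cite{Yaar} adds the $\Laa$-definable subsets at each step, and the one in \cite{KMV} also adds the satisfaction relation. Our proofs apply to both. \emph{Club Determinacy} says that $\aaa s\,\fii$ and $\stat s\,\fii$ are equivalent in every level of the construction, with elements and countable subsets of the level allowed as parameters. We write $E^\kappa_\omega=\{\tau<\kappa\mid\cf\tau=\omega\}$.

\begin{fact}[{\cite[section 3]{KMV}, \cite[section 3]{Yaar}}]\label{fact:caa}
The following hold in $\zfc$.
\begin{enumerate}
\item $\Caa$ is an inner model of $\zf$, and $L\con\Caa\con\hod$.
\item If $\langle(\kappa_i,A_i)\mid i\in I\rangle\in\Caa$, where $\kappa_i$ is regular uncountable and $A_i\con\kappa_i$, then $\{i\mid A_i\cap E^{\kappa_i}_\omega\text{ is stationary in }\kappa_i\}\in\Caa$.
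\item $\sigma$-closed forcing does not change the levels of $\Caa$.
\end{enumerate}
\end{fact}

\subsection{Forcing extensions and their intersections}

Class forcing is done in G\"odel--Bernays set theory with global choice, $\gbc$; see \cite{Friedman} for the general theory. It is part of Theorem A that the sequence of iterates exists as a class of the extension. Statements about extensions and outer models may be read over countable transitive models. A forcing is \emph{$\nu$-distributive} if the intersection of any $\nu$ dense open sets (or classes) is dense.

\begin{fact}[{Jech \cite[Lemma 26.6]{Jech78}}]\label{fact:jech}
Let $\langle B_\alpha\mid\alpha<\nu\rangle$ be a descending sequence of complete subalgebras of a $\nu$-distributive complete Boolean algebra $B$, and let $G\con B$ be generic. Then $\bigcap_{\alpha<\nu}V[G\cap B_\alpha]=V[G\cap\bigcap_{\alpha<\nu}B_\alpha]$. In particular the intersection satisfies $\zfc$.
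\end{fact}

\section{Shooting a proper class of clubs}\label{sec:shooting}

Throughout sections \ref{sec:shooting} and \ref{sec:iterating} we assume that $0^\#$ does not exist. By Jensen's covering lemma \cite[chapter V]{Devlin}, every set $X\con L$ is contained in a constructible set of size at most $|X|+\aleph_1$. Hence $(\lambda^+)^L=\lambda^+=2^\lambda$ for every singular strong limit $\lambda$.

We also assume that we have a global well-order and a closed unbounded class $\CC$ of singular strong limit cardinals. Both can be forced without adding sets. For $\CC$, use closed sets of such cardinals ordered by end-extension: below a condition whose maximum exceeds $\mu$, descending sequences of length at most $\mu$ have lower bounds. Let $\Lambda$ be the class of successor points of $\CC$, and for $\lambda\in\Lambda$ let $\lambda^-$ be its predecessor in $\CC$. We will code at the cardinals $\lambda^+$ for $\lambda\in\Lambda$.

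\subsection{Mutually non-reflecting sets}

The only fine structure we need is $\square_\lambda$ in $L$ and a Silver machine.

\begin{fact}[{Silver, see \cite[chapter IX]{Devlin}}]\label{fact:machine}
There is a structure $\MM=\langle\ord,<,h_n\rangle_{n<\omega}$, definable in $L$, where the $h_n$ are partial finitary functions, with the properties below. Here $\MM_\gamma$ is the restriction of $\MM$ to $\gamma$ (values $\geq\gamma$ are discarded), and $\MM_\gamma[X]$ is the closure of $X\con\gamma$ in $\MM_\gamma$.
\begin{enumerate}
\item (Condensation) $\MM_\gamma[X]\cong\MM_{\bar\gamma}$, where $\bar\gamma=\otp\MM_\gamma[X]$.
\item (Finiteness) For every $\gamma$ there is a finite $b\con\gamma$ such that $\MM_{\gamma+1}[X]\con\MM_\gamma[(X\cap\gamma)\cup b]\cup\{\gamma\}$ for all $X\con\gamma+1$.
\item (Skolem property) If $\eta$ is infinite and the ordinal $\xi$ is definable in $L_\eta$ from parameters in $X\con\eta$, then $\xi\in\MM_\gamma[X\cup\{\eta\}]$ for some $\gamma<(\eta^+)^L$.
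\end{enumerate}
\end{fact}

Let $\eta^\circ<(\eta^+)^L$ be the least $\gamma$ which works in (3) for all $\xi$ and all finite $X$. Well-order the finite sets of ordinals by $p<q$ iff $\max(p\triangle q)\in q$. For $\omega\leq\rho<\tau<(\rho^+)^L$, let $\beta(\rho,\tau)$ be the least $\beta\geq\tau$ such that $\tau\con\MM_\beta[\rho\cup p]$ for some finite $p\con\beta$. It exists by the Skolem property. By condensation and minimality, some finite $p$ satisfies $\MM_\beta[\rho\cup p]=\beta$ for this $\beta$. Let $p(\rho,\tau)$ be the least such $p$.

\begin{definition}\label{def:S}
Let $\lambda\in\Lambda$. For a limit ordinal $\tau\in(\lambda,\lambda^+)$ put
\[
\pi_\lambda(\tau)=\sup\bigl(\MM_{\beta(\lambda+1,\tau)}[(\lambda^-+1)\cup p(\lambda+1,\tau)]\cap(\lambda^-)^+\bigr).
\]
So $\pi_\lambda\in L$, and its values are below $(\lambda^-)^+$. Fix a $\square_\lambda$-sequence $\langle c_\tau\rangle$ of $L$. The map $\tau\mapsto(\pi_\lambda(\tau),\otp c_\tau)$ takes at most $\lambda$ values, so it has a fiber $S^*_\lambda\in L$ for which $S_\lambda=S^*_\lambda\cap E^{\lambda^+}_\omega$ is stationary in $V$. Let $\nu_\lambda$ be the value of $\pi_\lambda$ on this fiber.
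\end{definition}

At most one limit point of each $c_\tau$ lies in $S_\lambda$, so $S_\lambda$ does not reflect. We will show that the sets $S_\lambda$ fail to reflect simultaneously, however many of them we consider.

Fix $\lambda_0<\theta$ in $\CC$, and let $I=\CC\cap[\lambda_0,\theta)$ and $\Pi_I=\prod_{\lambda\in I}\lambda^+$. If $\vartheta\leq\theta$ is a limit point of $I$, then $f\leq_\vartheta g$ means that $f(\lambda)\leq g(\lambda)$ for all large enough $\lambda\in I\cap\vartheta$. For $\vartheta\in\CC$ let $\FF_\vartheta$ be the product, computed in $L$, of the $(\nu^+)^L$ for infinite $L$-cardinals $\nu<\vartheta$. Thus $\FF_\vartheta\con L_{\vartheta^+}$. Call $\alpha\in(\vartheta,\vartheta^+)$ \emph{$\vartheta$-good} if $(L_\alpha,\in,\MM_\alpha)\prec(L_{\vartheta^+},\in,\MM_{\vartheta^+})$. Such ordinals form a club, and each is closed under $\eta\mapsto\eta^\circ$.

\begin{lemma}\label{lem:Phi}
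\begin{enumerate}
\item Every $f\in\Pi_I$ is dominated everywhere on $I$ by a member of $\FF_\theta$. So for each limit point $\vartheta$ of $I$ there is a least $\vartheta$-good ordinal $\alpha=\alpha_\vartheta(f)$ such that $f\leq_\vartheta h$ for some $h\in\FF_\vartheta\cap L_\alpha$.
\item There is $\Phi\colon\Pi_I\to\Pi_I$ such that for all $f$: $\Phi(f)>f$ everywhere; $\Phi(f)(\lambda^-)>\nu_\lambda$ whenever $\lambda^-\in I$; and $h\leq_\vartheta\Phi(f)$ for every limit point $\vartheta$ of $I$ and every $h\in\FF_\vartheta\cap L_{\alpha_\vartheta(f)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use induction on $\theta\in\CC$. The successor step adds one coordinate. If $\theta$ is a limit point, take a cofinal increasing sequence $\langle\theta_j\mid j<\cf\theta\rangle$ in $I$, and $h_j\in\FF_\theta$ dominating $f$ below $\theta_j$. Since $\theta$ is singular, covering gives a constructible $Y\con\FF_\theta$ containing all the $h_j$, with $|Y|^L\leq\theta_k$ for some $k$. Use $h_k$ below $\theta_k$, and the pointwise supremum of $Y$ from $\theta_k$ on.

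(2) Fix $f$. For each limit point $\vartheta$, enumerate $\FF_\vartheta\cap L_{\alpha_\vartheta(f)}$ in type $\vartheta$, and for $\lambda\in I\cap\vartheta$ let $g_\vartheta(\lambda)$ be the supremum of the values at $\lambda$ of the first $\lambda$ functions. It suffices to find $g\in\Pi_I$ with $g_\vartheta\leq_\vartheta g$ for all $\vartheta$, since the other requirements are met by increasing $g$. Again use induction on $\theta$. At a limit point take $\theta_j$ as above with $\theta_0>\cf\theta$, and $g^j$ which works for all $\vartheta\leq\theta_j$. Use $g^0$ below $\theta_0$, and the supremum of $g_\theta$ and all the $g^j$ from $\theta_0$ on.
\end{proof}

Call a sequence $\langle f_i\mid i\leq\mu\rangle$ in $\Pi_I$ \emph{fast} if $f_{i+1}\geq\Phi(f_i)$ for all $i<\mu$, and $f_i$ is the pointwise supremum of its predecessors for limit $i$.

\begin{theorem}\label{thm:mutual}
Let $\mu<\lambda_0$ be regular, let $\langle f_i\mid i\leq\mu\rangle$ be fast, and put $B_i=\{\lambda\in I\cap\Lambda\mid f_i(\lambda)\in S_\lambda\}$.
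\begin{enumerate}
\item If $\mu=\omega$ then $B_\omega$ is countable.
\item If $\mu>\omega$ then $B_i=\emp$ for club many $i<\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both parts follow from a local statement.

\begin{claim}
Let $\vartheta$ be a limit point of $I$. There are $j^*\in(j,\mu)$ and $\vartheta_j\in I\cap\vartheta$, for $j<\mu$, with the following property. Suppose that $i\leq\mu$ is a limit ordinal closed under $j\mapsto j^*$, that $\lambda\in\Lambda\cap\vartheta$, and that $\vartheta_j\leq\lambda^-$ for cofinally many $j<i$. Then $\lambda\notin B_i$.
\end{claim}

\begin{proof}
The ordinal $\alpha=\sup_{j<\mu}\alpha_\vartheta(f_j)$ is $\vartheta$-good. By the choice of $\Phi$, the families $\{f_j\mid j<\mu\}$ and $\FF_\vartheta\cap L_\alpha$ are \emph{interleaved}, meaning that each member of one is $\leq_\vartheta$ some member of the other.

Let $\beta=\beta(\vartheta,\alpha)$ and $p=p(\vartheta,\alpha)$. If $\vartheta\leq\gamma<\beta$ and $q\con\gamma$ is finite, then
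\begin{equation}\label{eq:otp}
\otp\MM_\gamma[\vartheta\cup q]<\alpha,
\end{equation}
since otherwise the collapse of this hull would contradict the minimality of $\beta$. By finiteness it follows that $\beta$ is a limit ordinal. For $\gamma\leq\beta$ with $\vartheta\cup p\con\gamma$, define $g_\gamma\in\FF_\vartheta$ by
\[
g_\gamma(\nu)=\sup\bigl(\MM_\gamma[(\nu+1)\cup p]\cap(\nu^+)^L\bigr).
\]
These functions are non-decreasing and continuous in $\gamma$. If $\gamma<\beta$, then $g_\gamma$ can be computed in the collapse of $\MM_\gamma[\vartheta\cup p]$, so $g_\gamma\in L_\alpha$ by \eqref{eq:otp} and goodness.

Conversely, let $h\in\FF_\vartheta\cap L_\alpha$, and let $\xi<\alpha$ be its place in $<_L$. For some $\eta<\alpha$, every $h(\nu)$ is definable in $L_\eta$ from $\xi$ and $\nu$. Choose $\gamma\in[\eta^\circ,\beta)$ and a finite $b\con\vartheta$ with $\xi,\eta\in\MM_\gamma[b\cup p]$. Then $h(\nu)\leq g_\gamma(\nu)$ whenever $b\con\nu$.

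Hence $\{f_j\mid j<\mu\}$ and $\{g_\gamma\mid\gamma<\beta\}$ are interleaved. As the $f_j$ increase strictly, $\cf\beta=\mu$. Fix an increasing continuous sequence $\langle\gamma_j\mid j\leq\mu\rangle$ with $\gamma_\mu=\beta$, such that $\gamma_0\geq\vartheta^\circ$ and $\vartheta\in\MM_{\gamma_0}[b\cup p]$ for some finite $b\con\vartheta$. Choose $j^*$, and $\vartheta_j$ above $b$, such that
\[
f_j\leq g_{\gamma_{j^*}}\quad\text{and}\quad g_{\gamma_j}\leq f_{j^*}\qquad\text{on }I\cap[\vartheta_j,\vartheta).
\]

Let $i$ and $\lambda$ be as in the claim, and put $\gamma=\gamma_i$ and $\tau=f_i(\lambda)$. Taking suprema, we get
\begin{equation}\label{eq:agree}
g_\gamma(\lambda^-)=f_i(\lambda^-),\qquad g_\gamma(\lambda)=\tau,\qquad g_{\gamma'}(\lambda)<\tau\ \text{ for }\gamma'<\gamma .
\end{equation}
Let $Y=\MM_\gamma[(\lambda+1)\cup p]$. If $\varepsilon\in Y\cap\lambda^+$, then every ordinal below $\varepsilon$ is definable in $L_\vartheta$ from $\varepsilon$ and ordinals $\leq\lambda$. Since $\vartheta\in Y$ and $\gamma\geq\vartheta^\circ$, the set $Y\cap\lambda^+$ is therefore transitive, and by \eqref{eq:agree} it equals $\tau$. Collapse $Y$ to $\MM_{\bar\gamma}$, with $p$ going to $\bar p$. Then $\tau\con\bar\gamma=\MM_{\bar\gamma}[(\lambda+1)\cup\bar p]$.

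We check that $\bar\gamma=\beta(\lambda+1,\tau)$. If not, undoing the collapse gives $\varepsilon\in Y$ and a finite $q\con Y\cap\varepsilon$ with $\tau\con\MM_\varepsilon[(\lambda+1)\cup q]$. Some $\gamma'\in(\varepsilon,\gamma)$ satisfies $q\con\MM_{\gamma'}[(\lambda+1)\cup p]$, and then $g_{\gamma'}(\lambda)\geq\tau$, contrary to \eqref{eq:agree}.

Also $\bar p=p(\lambda+1,\tau)$. If not, undoing the collapse gives $q<p$ with $p\con\MM_\gamma[(\lambda+1)\cup q]$. Then $\MM_\beta[\vartheta\cup q]=\beta$, contrary to the minimality of $p$.

Therefore $\pi_\lambda(\tau)=g_\gamma(\lambda^-)=f_i(\lambda^-)>\nu_\lambda$, and so $\tau\notin S_\lambda$.
\end{proof}

(1) Otherwise let $\vartheta$ be the supremum of the first $\omega_1$ elements of $B_\omega$. The countably many $\vartheta_j$ are bounded in $\vartheta$. By the claim so is $B_\omega\cap\vartheta$, a contradiction.

(2) We show by induction on $\vartheta\in I\cup\{\theta\}$ that $B_i\cap(\vartheta+1)=\emp$ for club many $i$. If $\vartheta$ is not a limit point of $I$, there is at most one new coordinate, and it is handled by the non-reflection of $S_\vartheta$. Let $\vartheta$ be a limit point, so $\vartheta\notin\Lambda$.

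If $\cf\vartheta\neq\mu$, there is $\rho\in I\cap\vartheta$ such that $\vartheta_j\leq\rho$ for unboundedly many $j$. By the claim $B_i\cap\vartheta\con\rho+1$ for club many $i$, and the induction hypothesis applies.

If $\cf\vartheta=\mu$, let $\langle\rho_j\mid j<\mu\rangle$ be an increasing continuous sequence in $I$ cofinal in $\vartheta$. For club many limit $i$ we have $\vartheta_j\leq\rho_i$ and $j^*<i$ for all $j<i$. For these $i$, the claim and $\rho_i\notin\Lambda$ give $B_i\cap\vartheta\con\rho_i$. By the induction hypothesis and a diagonal intersection, for club many $i$ also $B_i\cap\rho_j=\emp$ for all $j<i$.
\end{proof}

\subsection{Coding tools}

The sets we code with must be recognizable in $\Caa$, but a constructible partition of $S^*_\lambda$ may have many pieces that are non-stationary in $V$. The next lemma gets around this, and codes the ground model at the same time.

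\begin{lemma}\label{lem:tools}
Let $\lambda\in\Lambda$. There are a constructible sequence $\langle A^\lambda_\iota\mid\iota<\lambda^+\rangle$ of disjoint subsets of $S^*_\lambda$ and an unbounded $K_\lambda\con\lambda^+$ such that $A^\lambda_\iota\cap S_\lambda$ is stationary for all $\iota\in K_\lambda$, and $H(\lambda)\con L[K_\lambda]$.
\end{lemma}

\begin{proof}
We begin with Ulam's argument. Fix in $L$ injections $e_\tau\colon\tau\to\lambda$ for $\tau<\lambda^+$. For each $\iota<\lambda^+$ there is $\nu<\lambda$ such that $\{\tau\in S_\lambda\mid\tau>\iota,\ e_\tau(\iota)=\nu\}$ is stationary. One $\nu$ works for all $\iota$ in an unbounded set $K$. Put $A^\lambda_\iota=\{\tau\in S^*_\lambda\mid\tau>\iota,\ e_\tau(\iota)=\nu\}$.

Fix a constructible injection $\iota\mapsto r_\iota$ of $\lambda^+$ into ${}^\lambda2$. The lexicographic order on ${}^\lambda2$ has no monotone sequence of length $\lambda^+$. So above any bound, $K$ contains pairs $\iota<\iota'$ with $r_\iota<r_{\iota'}$ and also pairs with $r_\iota>r_{\iota'}$. Let $x\con\lambda$ code $H(\lambda)$. Choose an increasing sequence $\langle\iota_\xi\mid\xi<\lambda^+\rangle$ in $K$ such that $r_{\iota_{2\xi}}<r_{\iota_{2\xi+1}}$ iff $\xi\in x$, and let $K_\lambda$ be its range.
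\end{proof}

Let $R_\lambda=S_\lambda\cap\bigcup_{\iota\notin K_\lambda}A^\lambda_\iota$. Put $K_\lambda$ in bijection with the triples $(\alpha,\beta,\xi)$, where $\alpha,\beta\leq\lambda$ and $\xi<\lambda^+$. If $\iota$ corresponds to $(\alpha,\beta,\xi)$, split $(A^\lambda_\iota\cap S_\lambda)\smin(\xi+1)$ in $V$ into two stationary sets
\[
S_\lambda(\alpha,\beta,\xi,0)\quad\text{and}\quad S_\lambda(\alpha,\beta,\xi,1).
\]

\subsection{The forcing}

Fix $\delta$, which is either an ordinal or $\ord$. The \emph{layers} at $\lambda\in\Lambda$ are the ordinals $\alpha\leq\min(\delta,\lambda)$. We identify sets of ordinals with their characteristic functions.

\begin{definition}\label{def:forcing}
Let $p=\langle p_\alpha\rangle$ be a sequence of subsets of $\lambda^+$ indexed by the layers at $\lambda$. An ordinal is \emph{forbidden in layer $\alpha$} if it belongs to $R_\lambda$, or to $S_\lambda(\alpha,\beta,\xi,p_\beta(\xi))$ for some layer $\beta>\alpha$ and some $\xi$.

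The poset $\p_\lambda$ consists of those $p$ for which the $p_\alpha$ are closed, have a common maximum $\tp(p)\in\lambda^+\smin S_\lambda$, and no element of $p_\alpha$ is forbidden in layer $\alpha$. It is ordered by end-extension in each layer.

$\p$ is the product of the $\p_\lambda$, where the domain of a condition is a proper initial segment of $\Lambda$. For $p\in\p$, let $p^\alpha$ be the result of deleting all layers below $\alpha$, and with them all coordinates $\lambda<\alpha$. Let $\p^\alpha=\{p^\alpha\mid p\in\p\}$. If $\delta$ is an ordinal then $\p^{\delta+1}$ is trivial.
\end{definition}

Whether $\tau$ is forbidden depends only on the parts of the layers below $\tau$. An ordinal outside $S_\lambda$ is never forbidden, and an ordinal outside $R_\lambda$ is forbidden in at most one layer. So we have the following operations.
\begin{itemize}
\item \textbf{Raising:} any $\tau\notin S_\lambda$ above the top can be added to all layers.
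\item \textbf{Lifting:} if $p\in\p^\alpha$, $\alpha<\beta$ and $r\leq p^\beta$ in $\p^\beta$, there is $q\leq p$ with $q^\beta=r$. Just add the tops of $r$ to the layers below $\beta$. Hence $p\mapsto p^\beta$ is a projection.
\item \textbf{Limits:} suppose the tops of a descending sequence in $\p_\lambda$ increase to a limit $\tau<\lambda^+$. If $\tau\notin S_\lambda$, adding $\tau$ to each layer of the union gives a lower bound. If $\tau$ is merely forbidden in no layer, adding $\tau$ and $\tau+1$ does.
\end{itemize}

The next proof is the argument of Abraham and Shelah \cite{AS}, with Theorem \ref{thm:mutual} in place of fatness.

\begin{lemma}\label{lem:dist}
Let $\lambda_0\in\CC$, let $\theta>\lambda_0$ be in $\CC\cup\{\ord\}$, and let $\qp$ be the part of $\p^\alpha$ on the coordinates in $[\lambda_0,\theta)$. Then $\qp$ is $\nu$-distributive for every infinite cardinal $\nu<\lambda_0$.
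\end{lemma}

\begin{proof}
Let $p_0\in\qp$ and let $D_j$, $j<\nu$, be dense open. If $\theta=\ord$, replace $\theta$ by a limit point of $\CC$ of cofinality $>\nu$, and $\qp$ by the set of conditions with domain bounded in it. By reflection we can do this so that $p_0\in\qp$ and each $D_j\cap\qp$ is dense in $\qp$.

Let $I=\CC\cap[\lambda_0,\theta)$ and $\mu=(2^\nu)^+<\lambda_0$. Take a continuous $\in$-chain $\langle X_i\mid i<\mu\rangle$ of elementary submodels of some large $H(\chi)$, each of size $2^\nu$. We require that $X_0$ contain all the objects mentioned and all ordinals $\leq\nu$, and that each $X_{i+1}$ be closed under $\nu$-sequences. The pointwise suprema $f_i=\sup(X_i\cap\Pi_I)$ form a fast sequence. By Theorem \ref{thm:mutual}(2) there is an increasing continuous sequence $\langle i_j\mid j\leq\nu\rangle$ in $\mu$ with every $B_{i_j}$ empty.

We define a descending sequence of conditions $p_j\in X_{i_j+1}$. Given $p_j$, choose $p_{j+1}\leq p_j$ in $D_j\cap X_{i_j+1}$ with tops above $f_{i_j}$. These tops are at most $f_{i_{j+1}}$. At a limit $j$ the sequence so far belongs to $X_{i_j+1}$, and at each coordinate $\lambda$ in use the tops converge to $f_{i_j}(\lambda)\notin S_\lambda$. So there is a lower bound in $X_{i_j+1}$. Finally $p_\nu\in\bigcap_{j<\nu}D_j$.
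\end{proof}

Let $G\con\p$ be generic. Let $G^\alpha$ be its projection to $\p^\alpha$, let $N_\alpha=V[G^\alpha]$, and let $C^\lambda_\alpha\con\lambda^+$ be the club added in layer $\alpha$. We write $G^\alpha\mets\theta$ for the restriction to the coordinates below $\theta$.

\begin{lemma}\label{lem:preserve}
\begin{enumerate}
\item Each $\p^\alpha$ preserves $\gbc$ and cofinalities. For regular $\mu$, every function from $\mu$ to $V$ in $N_\alpha$ belongs to $V[G^\alpha\mets\mu]$. In particular no $\omega$-sequence of ordinals is added.
\item $S_\lambda(\alpha,\beta,\xi,i)$ is stationary in $V[G]$, unless $\alpha<\beta$ are layers at $\lambda$ and $i=C^\lambda_\beta(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Factor $\p^\alpha$ into its parts on the coordinates below and above $\mu$. Since $\mu\notin\CC$, the set $\CC\cap\mu$ is empty or has a maximum $\rho$, and the lower part is trivial or has size at most $2^\rho=\rho^+\leq\mu$. The upper part is $\mu$-distributive. Let $D_j$, $j<\mu$, be dense open classes. For each $j$ and each lower condition $a$, consider the upper conditions $b$ such that $(a',b)\in D_j$ for some $a'\leq a$. They form a dense open class, so densely many $b$ lie in all these classes. As in Easton's theorem, this shows that $\p^\alpha$ is pretame and that every function from $\mu$ to $V$ is added by the lower part, whence $\gbc$ is preserved. The lower part is $\mu^+$-cc, so no regular cardinal above $\mu$ acquires cofinality $\mu$.

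(2) The coordinates above $\lambda$ add no further subsets of $\lambda^+$, and those below $\lambda$ form a poset of size $<\lambda$. So it is enough to consider $\p_\lambda$. Let $p$ with $\tp(p)>\xi$ force that we are not in the exceptional case and that $\dot C$ is a club. Take $X\prec H(\chi)$ containing everything relevant, with $\tau=X\cap\lambda^+\in S_\lambda(\alpha,\beta,\xi,i)$. As $\cf\tau=\omega$, there is a descending $\omega$-sequence of conditions from $X$ below $p$, whose tops are cofinal in $\tau$ and which force cofinally many ordinals below $\tau$ into $\dot C$. The ordinal $\tau$ is forbidden in no layer. So there is a lower bound, and it forces $\tau\in\dot C$.
\end{proof}

\section{\texorpdfstring{Iterating $\Caa$}{Iterating C(aa)}}\label{sec:iterating}

\subsection{Successor stages}

\begin{proposition}\label{prop:succ}
For every ordinal $\alpha\leq\delta$, $\Caa^{N_\alpha}=N_{\alpha+1}\neq N_\alpha$.
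\end{proposition}

\begin{proof}
Work in $N_\alpha$, and let $\lambda\in\Lambda\smin\alpha$. The club $C^\lambda_\alpha$ avoids $R_\lambda$, and by Lemma \ref{lem:preserve}(2) at least one set of each pair $S_\lambda(\cdot,\cdot,\cdot,0)$, $S_\lambda(\cdot,\cdot,\cdot,1)$ is stationary. So
\[
K_\lambda=\{\iota\mid A^\lambda_\iota\cap E^{\lambda^+}_\omega\text{ is stationary}\},
\]
and $K_\lambda\in\Caa$ by Fact \ref{fact:caa}. Hence $H(\lambda)^V\con\Caa$, and since $\lambda$ can be arbitrarily large, $V\con\Caa$. In particular every set-sized part of the system of sets $S_\lambda(\alpha,\beta,\xi,i)$ is in $\Caa$. For layers $\beta>\alpha$ we have
\[
C^\lambda_\beta(\xi)=i\iff S_\lambda(\alpha,\beta,\xi,i)\text{ is non-stationary}.
\]
So $G^{\alpha+1}\mets\theta\in\Caa$ for every $\theta$, and $N_{\alpha+1}\con\Caa$.

For the converse it suffices, by Fact \ref{fact:caa}(1), to show that every set of ordinals that is ordinal definable in $N_\alpha$ lies in $N_{\alpha+1}$. Suppose $p,q\in\p^\alpha$ and $p^{\alpha+1},q^{\alpha+1}\in G^{\alpha+1}$. By lifting and raising, they have extensions $p',q'$ with the same domain and the same tops, which differ only in layer $\alpha$. No layer of $\p^\alpha$ codes layer $\alpha$. So exchanging the initial segments $p'(\lambda)_\alpha$ and $q'(\lambda)_\alpha$ is an isomorphism between the cones below $p'$ and $q'$, and it does not change the generic extension. Thus $p$ and $q$ cannot force contradictory first-order statements about ordinals. It follows that $N_\alpha\vDash\fii(\vec\xi\,)$ iff $\fii(\vec\xi\,)$ is forced by some $p$ with $p^{\alpha+1}\in G^{\alpha+1}$, and this can be evaluated in $N_{\alpha+1}$.

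Finally, suppose $p\in\p^\alpha$ forces that $C^\lambda_\alpha$ equals a $\p^{\alpha+1}$-name $\dot x$. Let $\tau=\tp(p(\lambda))+1$. Extend $p^{\alpha+1}$ to decide whether $\tau\in\dot x$, and lift the result to a condition below $p$ whose top at $\lambda$ exceeds $\tau$. We are free to put $\tau$ into layer $\alpha$ or to leave it out, a contradiction. So $C^\lambda_\alpha\notin N_{\alpha+1}$.
\end{proof}

\subsection{Limit stages}

For a limit ordinal $\eta\leq\delta$ let $N_{<\eta}=\bigcap_{\alpha<\eta}N_\alpha$. This model contains $N_\eta$, but it also remembers the eventual behavior of the layers below $\eta$. We show that stationary logic does not see the difference.

\begin{proposition}\label{prop:limit}
$N_{<\eta}\vDash\zfc$ and $\Caa^{N_{<\eta}}=N_{\eta+1}$.
\end{proposition}

\begin{proof}
There is $\alpha_0<\eta$ such that every $\lambda\in\Lambda\smin\alpha_0$ exceeds $\cf\eta$. Indeed, if $\eta$ is singular take $\alpha_0=\cf\eta$, and if $\eta$ is regular then $\CC\cap\eta$ is bounded in $\eta$. Let $A$ be cofinal in $\eta$, with order type $\cf\eta$ and minimum $\alpha_0$. By Lemma \ref{lem:dist} and Fact \ref{fact:jech}, the model $\bigcap_{\alpha\in A}V[G^\alpha\mets\theta]$ satisfies $\zfc$ for each $\theta\in\CC$. These models increase with $\theta$. By Lemma \ref{lem:preserve}(1) they agree with $N_{<\eta}$ up to any given rank once $\theta$ is large. So $N_{<\eta}$ is transitive, almost universal and closed under the G\"odel operations, and it contains a well-order of each of its elements. Thus it is a model of $\zfc$.

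The models $N_\eta\con N_{<\eta}$ have the same countable sets of ordinals. We show that every $T\con[\rho]^{\leq\omega}$ which is stationary in $N_\eta$ remains so in $N_{<\eta}$. By induction on formulas, $\Laa$-satisfaction for structures in $N_\eta$ is then absolute between the two models. So they have the same $\Caa$, which is $N_{\eta+1}$ by Proposition \ref{prop:succ}.

Suppose that $F\colon[\rho]^{<\omega}\to\rho$ is in $N_{<\eta}$ and no member of $T$ is closed under $F$. Restrict all forcings to the coordinates below a large $\theta\in\CC$, so that $T\in V[G^\eta]$ and $F\in V[G^\alpha]$ for all $\alpha\in A$. From now on conditions have full domain below $\theta$. Let $\dot T$ be a $\p^\eta$-name for $T$. By distributivity there is in $V$ a sequence of $\p^\alpha$-names $\dot F_\alpha$ for $F$, $\alpha\in A$. Fix $p\in G^{\alpha_0}$ forcing that they all name one function $[\rho]^{<\omega}\to\rho$, under which no member of $\dot T$ is closed.

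Work in $V[G^\eta]$. Call $q\in\p^\alpha$ \emph{admissible} if $q^\eta\in G^\eta$. By lifting and genericity, an admissible condition has an admissible extension in any dense subset of $\p^\alpha$ from $V$. Take a countable $X\prec H(\chi)$ containing everything relevant, with $s=X\cap\rho\in T$, and enumerate $[s]^{<\omega}$ as $\langle u_n\mid n<\omega\rangle$. The set $s$ and the $\omega$-sequences built below belong to $V$. We will find an extension of $p$ forcing that $s\in\dot T$ and that $s$ is closed under $\dot F_{\alpha_0}$, which is a contradiction.

\emph{Case 1: $\cf\eta=\omega$.} Let $A=\{\alpha_0<\alpha_1<\dots\}$. Choose admissible $q_n\in X\cap\p^{\alpha_n}$, with $q_0\leq p$ and $q_{n+1}\leq q_n^{\alpha_{n+1}}$, such that $q_n$ forces $\dot F_{\alpha_n}(u_n)=v_n$ for some $v_n$. By elementarity $v_n\in s$. Choose $w\in G^\eta$ which forces $s\in\dot T$ and has tops above those of all the $q_n$. Then $w\leq q_n^\eta$ for all $n$. Let $t_\lambda=\tp(w(\lambda))$ if $\lambda\geq\eta$. If $\lambda<\eta$, let $t_\lambda$ be a successor ordinal above the tops of the $q_n(\lambda)$. Define $r$ by $r^\eta=w$ and
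\[
r(\lambda)_\beta=q_n(\lambda)_\beta\cup\{t_\lambda\}\qquad\text{for layers }\beta\in[\alpha_n,\alpha_{n+1}).
\]
Up to $\tp(q_n(\lambda))$, all layers $\geq\alpha_n$ of $r$ agree with those of $q_n$. Hence $r$ is a condition of $\p^{\alpha_0}$, and $r^{\alpha_n}\leq q_n$ for all $n$. So $r$ is the required extension of $p$.

\emph{Case 2: $\cf\eta>\omega$.} Let $I=\CC\cap[\min(\Lambda\smin\alpha_0),\theta)$. Choose a descending sequence of admissible $q_n\in X\cap\p^{\alpha_0}$ below $p$, with $q_n$ forcing $\dot F_{\alpha_0}(u_n)=v_n\in s$. Along with it choose $f_n\in X\cap\Pi_I^V$ such that
\[
f_{n+1}\geq\Phi(f_n)\quad\text{and}\quad f_n(\lambda)<\tp(q_n(\lambda))\leq f_{n+1}(\lambda).
\]
For every $\alpha\in A$, the condition $q_n^\alpha$ forces $\dot F_\alpha(u_n)=v_n$, since an extension forcing otherwise could be lifted below $q_n$.

Let $\tau_\lambda=\sup_n\tp(q_n(\lambda))$. By Theorem \ref{thm:mutual}(1), $\tau_\lambda\in S_\lambda$ for only countably many $\lambda$. Consider such a $\lambda$. If $\lambda<\eta$, it has no layers above $\lambda$. If $\lambda\geq\eta$, then $\eta$ is a layer at $\lambda$, and by admissibility $\tau_\lambda\in C^\lambda_\beta$ for every layer $\beta\geq\eta$. So $\tau_\lambda\notin R_\lambda$, and relative to the union of the $q_n(\lambda)$ it is forbidden in at most one layer, which lies below $\eta$. As $\cf\eta>\omega$, there is $\alpha\in A$ such that no $\tau_\lambda$ is forbidden in any layer $\geq\alpha$.

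Choose $w$ and $t_\lambda>\tau_\lambda$ as in Case 1. Define $r\in\p^\alpha$ by $r^\eta=w$ and
\[
r(\lambda)_\beta=\bigcup_{n<\omega}q_n(\lambda)_\beta\cup\{\tau_\lambda,t_\lambda\}\qquad\text{for layers }\beta\in[\alpha,\eta).
\]
Then $r\leq q_n^\alpha$ for all $n$, and any lifting of $r$ below $p$ is as required.
\end{proof}

\subsection{The descending sequences}

\begin{proof}[Proof of Theorem A]
Work in $V[G]$. By Propositions \ref{prop:succ} and \ref{prop:limit}, the sequence whose $\alpha$th term is $N_{<\alpha}$ for limit $\alpha$ and $N_\alpha$ otherwise satisfies the recursion defining $\Caa^\alpha$. Its terms are models of $\zfc$, and it decreases strictly at every ordinal $\alpha\leq\delta$. If $\delta$ is an ordinal, then $N_{\delta+1}=V$. If $\delta=\ord$, then by Lemma \ref{lem:preserve}(1) the model $N_\alpha$ agrees with $V$ up to any given rank for large $\alpha$, so $\bigcap_\alpha N_\alpha=V$.

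Suppose $V=L[A]$ and $\delta$ is an ordinal. Force only with $\p_\lambda$, for one $\lambda>\delta$ with $A\in H(\lambda)$. The unboundedness of $\Lambda$ was used only to get $V\con\Caa$ in Proposition \ref{prop:succ}, and this now follows from $A\in L[K_\lambda]$.
\end{proof}

\begin{remark}
If $V=L$ and there are no inaccessible cardinals, we can take $\CC$ to be the class of uncountable limit cardinals and make all choices $<_L$-least. Then $G^1$ is definable in $V[G]$ from the pattern of stationarity. So it is consistent relative to $\zfc$ that the $\ord$ length sequence is definable without parameters.
\end{remark}

The same forcing extends \cite[Theorem 3.3 and Proposition 3.5]{Yaar} from set-generic extensions of $L$ to all models without $0^\#$.

\begin{corollary}
If $0^\#$ does not exist, then some cofinality-preserving class forcing extension satisfies $V=\Caa$.
\end{corollary}

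\begin{proof}
Take $\delta=0$ and replace $\beta>\alpha$ by $\beta\geq\alpha$ in Definition \ref{def:forcing}, so that the single layer codes itself. The proofs of Lemmas \ref{lem:dist} and \ref{lem:preserve} are unchanged, with $\alpha=\beta=0$ now the exceptional case. The first paragraph of the proof of Proposition \ref{prop:succ} then gives $V[G]\con\Caa^{V[G]}$.
\end{proof}

\section{\texorpdfstring{$\Caa$}{C(aa)} in the presence of a strong cardinal}\label{sec:strong}

\subsection{Repeat models}

By an \emph{extender} $E$ on $\kappa$ we mean an elementary embedding $j_E\colon V\to\ult(V,E)$ with critical point $\kappa$, coded by the set $j_E\mets V_{\kappa+1}$, such that:
\begin{itemize}
\item $\ult(V,E)$ is transitive and closed under $\kappa$-sequences;
\item each of its elements is $j_E(f)(a)$, for a function $f$ on $V_\kappa$ and some $a\in A_E:=j_E(V_\kappa)$.
\end{itemize}
Note that $A_E$ is closed under $\kappa$-sequences. For $a\in A_E$ let $E_a=\{X\con V_\kappa\mid a\in j_E(X)\}$.

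\begin{definition}
Let $E,F$ be extenders on $\kappa$. Consider the game of $n$ rounds in which, in round $m$, player I picks $a_m\in A_E$ or $b_m\in A_F$ and player II picks the other. Player II wins if $E_{\langle a_1,\dots,a_n\rangle}=F_{\langle b_1,\dots,b_n\rangle}$. We write $E\equiv F$ if II has a winning strategy for every $n$.
\end{definition}

There are at most $|V_{\kappa+\omega+1}|$ equivalence classes. To see this, define $t_0(\vec a)=E_{\vec a}$ and $t_{n+1}(\vec a)=\{t_n(\vec a{}^\frown b)\mid b\in A_E\}$. Each $t_n(\emp)$ lies in $V_{\kappa+\omega}$, and extenders with the same sequence $\langle t_n(\emp)\mid n<\omega\rangle$ are equivalent.

A \emph{coherent sequence} is a function $\EE$ on a set of inaccessible cardinals such that, for each $\mu$ in its domain, $\EE\mets\mu\con V_\mu$ and $\EE(\mu)$ is a sequence $\langle E_\beta\mid\beta<o(\mu)\rangle$ of extenders on $\mu$ with $j_{E_\beta}(\EE)(\mu)=\EE(\mu)\mets\beta$. We order its extenders lexicographically by $(\mu,\beta)$.

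An \emph{iteration} of a model with a distinguished coherent sequence is a linear iteration by extenders from the current image of the sequence, with direct limits at limit stages. Trivial steps are allowed. An elementary map $\sigma_0\colon P\to P'$ \emph{copies} an iteration $\langle P_\alpha,E_\alpha\rangle$ of $P$ to one of $P'$: the copy uses $\sigma_\alpha(E_\alpha)$, and the \emph{copy map} $\sigma_{\alpha+1}$ is the restriction of $\sigma_\alpha$ to the inner model $\ult(P_\alpha,E_\alpha)$. Copying commutes with compositions and direct limits.

\begin{definition}\label{def:repeat}
A \emph{repeat model} is a countable transitive $M\vDash\zfc$, with distinguished $\EE,\kappa,\theta\in M$, such that all iterations of $M$ are well-founded and the following hold in $M$.
\begin{enumerate}
\item $\theta$ is inaccessible, $\EE\in V_\theta$ is a coherent sequence, and $\kappa$ is the largest element of its domain.
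\item $\EE(\kappa)$ has a last member $E^*$, which has an immediate predecessor $E^-$.
\item Some earlier member $E^\circ$ of $\EE(\kappa)$ satisfies $E^\circ\equiv E^*$.
\end{enumerate}
\end{definition}

It is enough to check iterability for countable iterations, and this is a $\Pi^1_2$ condition. So by Shoenfield absoluteness a repeat model remains one in every outer model.

\begin{lemma}\label{lem:exists}
If there is a strong cardinal, then there is a repeat model.
\end{lemma}

\begin{proof}
Let $\kappa$ be strong. By Gitik and Shelah \cite{GiSh} there is $\ell\colon\kappa\to V_\kappa$ such that every set is $j_E(\ell)(\kappa)$ for some extender $E$ on $\kappa$. (To get an extender in our sense from a sufficiently strong embedding, take the hull generated by $V_\rho$ for a large $\rho$ of cofinality $\kappa^+$.) Call a sequence $\langle E_\beta\rangle$ of extenders on $\mu\leq\kappa$ \emph{guessed} if $\ell\mets\mu\con V_\mu$ and $j_{E_\beta}(\ell\mets\mu)(\mu)=\langle E_\gamma\mid\gamma<\beta\rangle$ for all $\beta$. This property is absolute to inner models that are closed under $\mu$-sequences and contain the sequence.

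By recursion there is a guessed sequence on $\kappa$ of length $|V_{\kappa+\omega+1}|^+$. Two of its members with successor indices are equivalent. Let $\EE(\kappa)$ be its initial segment ending with the later of the two. Let $\EE(\mu)=\ell(\mu)$ for those inaccessible $\mu<\kappa$ for which $\ell(\mu)$ is a guessed sequence on $\mu$. By the absoluteness just noted, $\EE$ is coherent.

The existence of a coherent sequence satisfying (2) and (3) is a $\Sigma_2$ statement. As $V_\kappa\prec_{\Sigma_2}V$ and $\kappa$ is a limit of inaccessibles, there is such a sequence in $V_\theta$ for some inaccessible $\theta<\kappa$. Let $M$ be the collapse of a countable elementary submodel of $V_\kappa$ containing the sequence and $\theta$. Iterations of $M$ copy to linear iterations of $V$ by internal extenders, and these are well-founded.
\end{proof}

Fix a repeat model $M$. Below, $P,Q,R$ denote countable iterates of $M$, and $\overline P$ is the structure $(V_\theta,\in,\EE)$ in the sense of $P$. An \emph{iteration map} is the embedding given by a countable iteration.

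\subsection{Complete iterations}

We start with the usual commutation of ultrapowers.

\begin{lemma}\label{lem:square}
Let $E<F$ be on the sequence of $P$. Then $E$ is on the sequence of $\ult(P,F)$,
\[
\ult(\ult(P,F),E)=\ult(\ult(P,E),j_E(F)),
\]
and the two embeddings of $P$ into this model coincide. The ultrapower map out of $\ult(P,F)$ is a restriction of $j_E$. If the critical points differ, the ultrapower map out of $\ult(P,E)$ is a restriction of $j_F$.
\end{lemma}

\begin{proof}
The first assertion is coherence. By the closure of $\ult(P,F)$, its internal ultrapower by $E$ is given by $j_E$. By elementarity $j_E$ maps $\ult(P,F)$ to $\ult(\ult(P,E),j_E(F))$, and $j_E\circ j_F=j_{j_E(F)}\circ j_E$. If the critical points differ, then $j_F(E)=E$, so $j_F\circ j_E=j_E\circ j_F$. Thus $j_F$ and $j_{j_E(F)}$ agree on the range of $j_E$. They both fix $A_E$ pointwise, so they agree on $\ult(P,E)$.
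\end{proof}

So any two steps $E,F$ from $P$ can be completed to a commutative square, using trivial steps if $E=F$. Call the side opposite to $E$ the \emph{residual} of $E$ along $F$. It is the image $j_F(E)$, with two exceptions. If $E=F$, the residual is trivial and we say that $E$ \emph{dies}. If $E<F$ have the same critical point $\mu$, the residual is $E$ itself and we say that $E$ \emph{drops}; its critical point is then below $j_F(\mu)$. When we follow the residuals of an extender along an iteration there are only finitely many drops, since infinitely many would give a descending sequence of ordinals in a direct limit.

\begin{lemma}\label{lem:grid}
Any two iterations of $P$ are the first row and the first column of a commutative rectangle, whose rows and columns are iterations and whose cells are the squares above. If the two extenders starting a cell never have the same critical point, then the rows are copies of the first row and the vertical maps are the copy maps.
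\end{lemma}

\begin{proof}
Fill in the cells by recursion, taking direct limits at limit stages. We must check that two consecutive rows are still one step apart at a limit column $\xi$. From some point below $\xi$ on, the vertical step between them is trivial or never drops. In the latter case, by Lemma \ref{lem:square}, the maps of the lower row are from then on restrictions of those of the upper row. So the limit of the lower row is the ultrapower of the limit of the upper row by the image of the residual. The same holds for columns. At an entry with two limit coordinates, both direct limits equal the limit of the rectangle preceding it. The last assertion also follows from Lemma \ref{lem:square}.
\end{proof}

\begin{definition}
An iteration $\langle P_\xi\mid\xi<\omega_1\rangle$ is \emph{complete} if for every extender $E$ on the sequence of one of its models, it subsequently uses an extender $F$ which has the same critical point as the current image $E'$ of $E$ and satisfies $F\geq E'$.
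\end{definition}

\begin{lemma}\label{lem:absorb}
Let $\T$ be a complete iteration of $P$, and $k\colon P\to R$ an iteration map. Then for some $\xi<\omega_1$ the map $P\to P_\xi$ of $\T$ equals $l\circ k$ for an iteration map $l\colon R\to P_\xi$.
\end{lemma}

\begin{proof}
By completeness, a residual followed along $\T$ drops or dies after countably many steps. There are finitely many drops, so it dies at a countable stage. Form the rectangle with first row $\T$ and first column the iteration from $P$ to $R$. We show by induction on $\alpha$ that the $\alpha$th vertical step is trivial from some countable column on. By the induction hypothesis row $\alpha$ coincides with $\T$ from some countable column on. From there the $\alpha$th vertical step is a residual followed along $\T$, so it dies. Hence the last row eventually coincides with $\T$.
\end{proof}

Let $e\colon P\to P^{(1)}$ be the map of the iteration which applies, in increasing order, the images of all extenders on the sequence of $P$. It is definable in $P$ from $\EE$. Repeating this definition, with direct limits at limit stages, gives maps $e_\alpha\colon P\to P^{(\alpha)}$. The first $\omega_1$ rounds form a complete iteration. They play a role similar to that of the iterated aa-ultrapowers of \cite{KMV}.

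Let $\fii$ be a first-order formula with additional unary predicates. For arbitrary subsets $\vec s$ and elements $\vec x$ of $\overline P$, define
\[
P\vDash^*\fii(\vec s,\vec x)\iff\overline{P^{(\omega_1)}}\vDash\fii\bigl(e_{\omega_1}[\vec s\,],e_{\omega_1}(\vec x)\bigr),
\]
where square brackets denote pointwise images. An elementary map $k\colon P\to R$ \emph{preserves} $\vDash^*$ if $P\vDash^*\fii(\vec s,\vec x)$ is always equivalent to $R\vDash^*\fii(k[\vec s\,],k(\vec x))$.

\begin{lemma}\label{lem:star}
\begin{enumerate}
\item Iteration maps preserve $\vDash^*$.
\item There is a recursive map $\fii\mapsto\fii^\dagger$ on first-order formulas such that for all $P,\vec s,\vec x$, $P\vDash^*\fii(\vec s,\vec x)$ iff $\overline P\vDash\fii^\dagger(\vec s,\vec x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $k\colon P\to R$, apply Lemma \ref{lem:absorb} alternately on the two sides to get iteration maps
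\[
P\to R\to P^{(\xi_1)}\to R^{(\zeta_1)}\to P^{(\xi_2)}\to\cdots
\]
in which the composite of any two consecutive arrows is a map of the $e$-iteration of $P$ or of $R$. In the limit we get $P^{(\xi)}=R^{(\zeta)}$ and $e^P_\xi=e^R_\zeta\circ k$ for some countable $\xi,\zeta$. Hence $P^{(\omega_1)}=R^{(\omega_1)}$ and $e^P_{\omega_1}=e^R_{\omega_1}\circ k$.

(2) The structure $\overline{P^{(\omega^\omega)}}$ (ordinal exponentiation) and the map $e_{\omega^\omega}\mets\overline P$ are uniformly definable over $\overline P$. So it suffices to show that $\omega_1$ can be replaced by $\omega^\omega$ in the definition of $\vDash^*$.

As for any iteration of a definable embedding \cite{Gaifman}, copying gives for each finite $a\con\alpha$ an elementary map $e^a\colon P^{(|a|)}\to P^{(\alpha)}$ with $e^a\circ e_{|a|}=e_\alpha$. The ranges of these maps cover $P^{(\alpha)}$. If $a\con b$, then $e^a$ factors through $e^b$ by a map depending only on the position of $a$ in $b$. So a finite order-preserving bijection between $a\con\omega_1$ and $a'\con\omega^\omega$ gives a partial isomorphism $e^{a'}\circ(e^a)^{-1}$ matching $e_{\omega_1}(x)$ with $e_{\omega^\omega}(x)$ for all $x\in P$, and extending the bijection extends the isomorphism. It remains to see that II wins each finite Ehrenfeucht--Fra\"\i ss\'e game between $\omega_1$ and $\omega^\omega$ in which a move consists of finitely many points.

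Write $\alpha\sim_n\alpha'$ if $\alpha=\alpha'$, or if both are $\geq\omega^n$ and have the same remainder modulo $\omega^n$. Then $\omega_1\sim_n\omega^\omega$ for all $n$. It is enough to show that if $\alpha\sim_{n+1}\alpha'$ and $\alpha=\alpha_0+\dots+\alpha_m$, then $\alpha'=\alpha'_0+\dots+\alpha'_m$ with $\alpha_i\sim_n\alpha_i'$. We may assume $\alpha=\omega^{n+1}\gamma+\varepsilon$ and $\alpha'=\omega^{n+1}\gamma'+\varepsilon$, with $\gamma,\gamma'>0$ and $\varepsilon<\omega^{n+1}$. Let $l$ be least with $\alpha_0+\dots+\alpha_l\geq\omega^{n+1}\gamma$, and write $\alpha_l=\omega^{n+1}\gamma_1+\varepsilon_1$ with $\gamma_1>0$ and $\varepsilon_1<\omega^{n+1}$. For $i<l$ take any $\alpha_i'\sim_n\alpha_i$ below $\omega^{n+1}$. Put $\alpha_l'=\omega^{n+1}\gamma'+\varepsilon_1$, and $\alpha_i'=\alpha_i$ for $i>l$.
\end{proof}

\subsection{Stretching}

The models $P^{(\omega_1)}$ have size $\aleph_1$. To reach all levels of $\Caa$ we first iterate at the top cardinal $\kappa$.

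Let $Z$ be a set of ordinals and $c\colon Z\to\{E^\circ,E^-,E^*\}$. Let $i\colon M\to M(Z,c)$ be the iteration along $Z$ which applies the image of $c(\zeta)$ at step $\zeta$, and let $\kappa_\zeta$ be the critical point of that step. For $a\in A^M_{c(\zeta)}$, the \emph{generator} $a_\zeta$ is the image of $a$ at stage $\zeta$. It belongs to the next ultrapower, and later steps do not move it. By \L o\'s's theorem and induction, for $x\in M$ and $\zeta_1<\dots<\zeta_n$,
\begin{equation}\label{eq:fubini}
M(Z,c)\vDash\fii(i(x),a^1_{\zeta_1},\dots,a^n_{\zeta_n})\iff M\vDash\forall^{U_1}u_1\cdots\forall^{U_n}u_n\,\fii(x,\vec u),
\end{equation}
where $U_m=c(\zeta_m)_{a^m}$ and $\forall^U$ means ``for $U$-almost all''.

Every element of $M(Z,c)$ has the form $i(f)(a^1_{\zeta_1},\dots,a^n_{\zeta_n})$. Indeed, by induction, any member of the image of $A_{c(\zeta)}$ at stage $\zeta$ is obtained by applying the image of some $f\colon V_\kappa^n\to A_{c(\zeta)}$ to earlier generators. By closure $f\in A_{c(\zeta)}$, so that image is the generator $f_\zeta$.

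It follows that if $Z\con Z'$ and $c$ is defined on $Z'$, then $a_\zeta\mapsto a_\zeta$ induces an elementary map $M(Z,c)\to M(Z',c)$.

\begin{lemma}\label{lem:insert}
Suppose that $Z'=Z\cup\{\zeta\}$, that the next element of $Z$ above $\zeta$ is $\eta$, and that $c(\eta)=E^*\neq c(\zeta)$. Then the map $M(Z,c)\to M(Z',c)$ is the ultrapower by an extender on the sequence at $\kappa_\eta$, namely the image $F$ of $c(\zeta)$ at stage $\eta$.
\end{lemma}

\begin{proof}
By coherence $F$ is on the sequence of $M(Z,c)$. As above, the ultrapower by $F$ is generated by the images of the old generators together with the stage $\eta$ images of the elements $a\in A^M_{c(\zeta)}$. A formula about these holds iff it holds in $M(Z,c)$ with the new generator replaced by $u\in V_{\kappa_\eta}$, for almost all $u$ with respect to the image of $c(\zeta)_a$. The steps from $\eta$ on fix every such $u$. So pulling the statement back first to stage $\eta$ and then to $M$ gives \eqref{eq:fubini} for $Z'$.
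\end{proof}

Fix an ordinal $\lambda$ of uncountable cofinality. Call $\zeta\leq\lambda$ \emph{heavy} if $\cf\zeta>\omega$, and \emph{light} otherwise. From now on let $c(\zeta)=E^*$ for heavy $\zeta$ and $c(\zeta)=E^-$ for light $\zeta$. A countable $Z\con\lambda+1$ is \emph{nice} if $\lambda\in Z$ and $Z\cap\eta$ is cofinal in $\eta$ for every light $\eta\in Z$ (for successor $\eta$ this means $\eta-1\in Z$). Every countable subset of $\lambda+1$ is contained in a nice set. If $Z$ is nice and $\zeta\in\lambda\smin Z$, then the next element of $Z$ above $\zeta$ is heavy.

\begin{definition}
A condition in $\qp_\lambda$ is a pair $p=(Z,\T)$, where $Z$ is nice and $\T$ is a countable iteration of $M(Z,c)$ in which no image of $\kappa_\eta$, for heavy $\eta\in Z$, is ever the critical point. Let $P_p$ be the last model of $\T$. For $q=(Z',\T')$, put $q\leq p$ if $Z\con Z'$ and $\T'$ extends the copy of $\T$ to $M(Z',c)$. In this case $\pi_{pq}\colon P_p\to P_q$ is the copy map followed by the rest of $\T'$.
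\end{definition}

\begin{lemma}\label{lem:Q}
Let $p=(Z,\T)\in\qp_\lambda$.
\begin{enumerate}
\item If $Z'\supseteq Z$ is nice, then $Z'$ together with the copy of $\T$ is a condition.
\item Every countable descending sequence in $\qp_\lambda$ has a greatest lower bound, whose last model is the direct limit of the last models.
\item For $q\leq p$, the map $\pi_{pq}$ preserves $\vDash^*$.
\item For every $\xi<\omega_1$ there are $q\leq p$ and an iteration map $l\colon P_p^{(\xi)}\to P_q$ with $\pi_{pq}=l\circ e_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The old heavy points are avoided by elementarity. Let $\zeta\in Z'\smin Z$, let $\eta$ be the next element of $Z$, and let $\sigma\colon M(Z,c)\to M(Z',c)$ be the natural map. Ordinals below $\kappa_\eta$ in $M(Z,c)$ are represented by functions into $\kappa$ and generators with indices below $\zeta$. So $\sup\sigma[\kappa_\eta]\leq\kappa_\zeta<\sigma(\kappa_\eta)$. Since $\kappa_\eta$ is inaccessible and its images are never critical points, the maps of $\T$ are continuous at $\kappa_\eta$. Hence the same inequality holds between the images at every stage of the copying. Thus the image of $\kappa_\zeta$ is never in the range of the copy map, while the critical point always is.

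(2) Take the union of the nice sets, and the union of the copies of the iterations. This is a condition by (1).

(3) By Lemma \ref{lem:star}(1) we may assume that $q$ consists of $Z'$ and the copy of $\T$. Let $c'$ be obtained from $c\mets Z'$ by changing $E^*$ to $E^\circ$ on $Z'\smin Z$. Insert the elements of $Z'\smin Z$ one at a time, in increasing order. By Lemma \ref{lem:insert}, this presents $M(Z,c)\to M(Z',c')$ as a countable iteration, all of whose critical points are images of $\kappa_\eta$ for heavy $\eta\in Z$. These are exactly the points that $\T$ avoids. Let $Q$ be the last model of the copy of $\T$ to $M(Z',c')$. By Lemma \ref{lem:grid} the copy map $\sigma'\colon P_p\to Q$ is an iteration map, so it preserves $\vDash^*$.

By Lemma \ref{lem:star}(2), it now suffices to show that II wins each finite Ehrenfeucht--Fra\"\i ss\'e game between $P_q$ and $Q$, with $\pi_{pq}(x)$ matched in advance with $\sigma'(x)$ for all $x\in P_p$.

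A \emph{support} is a finite partial function $d$ on $Z'\smin Z$ with $d(\zeta)\in A^M_{c(\zeta)}$. Let $M_d$ be the collapse of the elementary submodel of $M(Z',c)$ generated by the image of $M(Z,c)$ and the generators $d(\zeta)_\zeta$. Let $P_d$ be the last model of the copy of $\T$ to $M_d$. These submodels form a directed family with union $M(Z',c)$, so the ranges of the copy maps $P_d\to P_q$ cover $P_q$. The same applies to supports $d'$ for $c'$ and to $Q$.

Suppose that $d$ and $d'$ have the same domain, and $c(\zeta)_{d(\zeta)}=c'(\zeta)_{d'(\zeta)}$ for every $\zeta$ in it. By \eqref{eq:fubini}, $M_d=M_{d'}$, with the same embedding of $M(Z,c)$. So $P_d=P_{d'}$, and we get a partial isomorphism from $P_q$ to $Q$ which matches $\pi_{pq}$ with $\sigma'$. If we enlarge both supports by adding coordinates, or by lengthening the tuples $d(\zeta)$ and $d'(\zeta)$, and the ultrafilters remain equal, then the partial isomorphism is extended. Player II can therefore answer each move by covering it with a larger support and responding at each coordinate separately. She copies the move where $c(\zeta)=c'(\zeta)$, and elsewhere she follows a strategy witnessing $E^*\equiv E^\circ$.

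(4) We build a descending $\omega_1$-sequence of conditions below $p$, using (2) at limits, whose last models and maps form a complete iteration of $P_p$. Lemma \ref{lem:absorb} then finishes the proof. Suppose we are at $(Z_1,\T_1)$, and bookkeeping presents an extender $F$ of its last model. If the critical point of $F$ is not the image of $\kappa_\eta$ for a heavy $\eta$, extend $\T_1$ by $F$. If it is, let $\zeta$ be the least ordinal above all elements of $Z_1\cap\eta$. Then $\zeta<\eta$ is light and $Z_1\cup\{\zeta\}$ is nice. Copy $\T_1$ to this set. By Lemmas \ref{lem:insert} and \ref{lem:grid}, the copy map of the last models is the ultrapower by an image of $E^-$. This is the last extender with the same critical point as $F$, so it is $\geq F$.
\end{proof}

Let $G\con\qp_\lambda$ be generic. The forcing is $\sigma$-closed, and $G$ contains the greatest lower bound of each of its countable descending sequences. So the direct limit $N$ of the models $P_p$, $p\in G$, is well-founded, and we take it to be transitive. Let $\pi_p\colon P_p\to N$ be the limit maps. For $\zeta\leq\lambda$ let $\kappa^N_\zeta$ be the image of $\kappa_\zeta$. These ordinals increase with $\zeta$, so $\lambda\leq\kappa^N_\lambda<\theta^N$.

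\begin{theorem}\label{thm:QE}
In $V[G]$, the quantifiers $\aaa$ and $\stat$ coincide over $\overline N$, and every $\Laa$-formula is equivalent over $\overline N$ to a first-order formula with the same free first-order and second-order variables. The translation is recursive and does not depend on $\lambda$, $G$ or the ambient universe.
\end{theorem}

\begin{proof}
We first show that for $p\in G$, first-order $\fii$, and subsets $\vec s$ and elements $\vec x$ of $\overline{P_p}$,
\begin{equation}\label{eq:truth}
\overline N\vDash\fii(\pi_p[\vec s\,],\pi_p(\vec x))\iff P_p\vDash^*\fii(\vec s,\vec x).
\end{equation}
The sets $\vec s$ lie in $V$ by $\sigma$-closure. Use induction on $\fii$, for all $p$ at once. Only the case $\fii=\exists y\,\psi$ needs an argument. A witness in $\overline N$ comes from some $P_q$ with $q\leq p$ in $G$, so the right side follows from the induction hypothesis and Lemma \ref{lem:Q}(3). Conversely, assume the right side and let $q\leq p$. Then $P_q\vDash^*\exists y\,\psi$ for the images of the parameters. A witness comes from some $y\in P_q^{(\xi)}$ with $\xi<\omega_1$, and then $P_q^{(\xi)}\vDash^*\psi(y)$. By Lemmas \ref{lem:Q}(4) and \ref{lem:star}(1), some $r\leq q$ has $P_r\vDash^*\psi(y')$ for an element $y'$ of $\overline{P_r}$. By genericity there is such an $r$ in $G$, and the induction hypothesis applies.

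Next, the family of sets $t_p=\pi_p[\overline{P_p}]$, $p\in G$, contains a club. For each finite $a\con\overline N$ choose $p_a\in G$ with $a\con t_{p_a}$, so that $p_b\leq p_a$ whenever $a\con b$. Club many countable $t$ contain $t_{p_a}$ for all finite $a\con t$. By Lemma \ref{lem:Q}(2), each such $t$ has the form $t_p$.

Now let $\fii(\vec s,t,\vec x)$ be first-order. Let $\fii^\ddagger(\vec s,\vec x)$ be obtained from $\fii^\dagger$ by replacing each atomic formula $y\in t$ with $y=y$. Fix countable subsets $\vec s$ and elements $\vec x$ of $\overline N$. For club many $t$ we have $t=t_p$ for some $p\in G$, the set $t$ includes $\vec s$ and contains $\vec x$, and $(t,\vec s\,)\prec(\overline N,\vec s\,)$. For such $t$, writing bars for preimages under $\pi_p$,
\begin{align*}
\overline N\vDash\fii(\vec s,t,\vec x)
&\iff P_p\vDash^*\fii(\bar s,\overline{P_p},\bar x)&&\text{by \eqref{eq:truth}}\\
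&\iff\overline{P_p}\vDash\fii^\ddagger(\bar s,\bar x)&&\text{by Lemma \ref{lem:star}(2)}\\
&\iff\overline N\vDash\fii^\ddagger(\vec s,\vec x)&&\text{by elementarity.}
\end{align*}
So both $\aaa t\,\fii$ and $\stat t\,\fii$ are equivalent to $\fii^\ddagger$. The theorem follows by induction on formulas.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $M$ be a repeat model, given by Lemma \ref{lem:exists}. It remains one in $W$. Work in $W$, and form $G$ and $N$ for a cardinal $\lambda>\omega_1$ of uncountable cofinality. By Fact \ref{fact:caa}(3), $W$ and $W[G]$ have the same levels of $\Caa$.

Satisfaction of an $\Laa$-formula in a structure belonging to $\overline N$ is expressed over $\overline N$ by relativizing the formula. Since $\overline N$ is a set in $N$, Theorem \ref{thm:QE} gives a definition of this satisfaction relation inside $N$. Use the same definition inside $M$ to run the construction of $\Caa$ for $\theta$ steps, and call the result $J=\langle J_\alpha\mid\alpha<\theta\rangle$. By induction, the image of $J$ in $N$ is the true hierarchy up to $\theta^N>\lambda$.

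The models $N$ and $M$ have the same reals, and $\lambda$ was arbitrary. This proves (1), since a real of $V$ coding $M$ is not in $M$. By Theorem \ref{thm:QE} the levels below $\lambda$ are club determined in $W[G]$. They are club determined in $W$ too, because $\sigma$-closed forcing adds no countable sets and preserves stationarity. This proves (2).

For (3), note that $J_\kappa=\bigcup_{\alpha<\kappa}J_\alpha\con V_\kappa^M$. In $M(Z,c)$, level $\kappa_\lambda$ of the image of $J$ is therefore the image of $J_\kappa$ at stage $\lambda$. So level $\kappa^N_\lambda$ of $\Caa^W$ is elementarily equivalent to $J_\kappa$. We will show that $\kappa^N_\lambda=\lambda$. Then by reflection $\Caa^W$ satisfies the same sentences as $J_\kappa$, which does not depend on $W$.

By the proof of Lemma \ref{lem:Q}(1), $\kappa^N_\lambda=\sup_{\zeta<\lambda}\kappa^N_\zeta$. So we need $\kappa^N_\zeta<\lambda$ for $\zeta<\lambda$. Copying the iterations in $G$ to $M(\lambda+1,c)$ gives an iteration of that model of length at most $\omega_1$, with last model $N$. Steps whose critical point exceeds the current image of $\kappa_\zeta$ affect neither that image nor the extenders at or below it. Omitting them gives an iteration of $M(\zeta+1,c)$ which also sends $\kappa_\zeta$ to $\kappa_\zeta^N$. So $\kappa^N_\zeta$ is an ordinal of an iterate of $M$ of length at most $\gamma=\zeta+1+\omega_1^W$.

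Let $\nu=|\gamma|^W<\lambda$, and let $g\con\mathrm{Col}(\omega,\nu)$ be generic over $W[G]$. Take a real $z\in W[g]$ coding $M$ and $\gamma$. In $W[G][g]$, the codes for the ordinals of iterates of $M$ of length at most $\gamma$ form a $\Sigma^1_1(z)$ set of well-orders. By $\Sigma^1_1$-boundedness these ordinals are below the least $z$-admissible ordinal, which is countable in $W[g]$. Hence $\kappa^N_\zeta<(\nu^+)^W\leq\lambda$.
\end{proof}

\section{Open questions}

The main gap is between our two hypotheses. Theorem A uses $L$ both as a source of coding tools inside $\Caa$ and for covering, so one may try to replace it by a larger core model. Theorem B shows that this has to stop no later than the first repeat model. A single measurable cardinal does not make $\Caa$ small, since $L^\mu\vDash V=\Caa$ (see \cite[section 2]{MV}).

\begin{question}
What is the weakest large cardinal hypothesis under which $V\not\con\Caa^W$ for every outer model $W$? Is it equivalent to Club Determinacy, and does the conclusion of Theorem A hold whenever it fails?
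\end{question}

Under a strong cardinal, the truth of $\Caa^{n+1}=\Caa^{n+2}$ is the same in all outer models for each $n<\omega$. Our proof does not decide any of these statements.

\begin{question}
If there is a strong cardinal, does $\Caa$ satisfy $V=\Caa$?
\end{question}

Finally, Theorem A places the ground model at a successor stage or at $\ord$. At limit ordinals our intersections retain information about the discarded layers.

\begin{question}
Assume that $0^\#$ does not exist and let $\eta$ be a limit ordinal. Is there an extension in which the sequence decreases strictly below $\eta$ and $\Caa^\eta=V$?
\end{question}

\end{document}
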